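\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unitary Dilation on Sparse Graph Products of $\mathbb{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_i$ be Hilbert space operators, indexed by the vertices of a graph, that commute along its edges. We prove that they dilate to unitaries commuting along the same edges whenever, for some ordering of the vertices,
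\[\|T_i\|+100\sum_{j<i,\ j\sim i}\|T_j\|\leq 1\quad\text{for every } i.\]
The condition does not involve the number of operators. Thus, after one fixed rescaling, And\^o's theorem and von Neumann's inequality hold on all planar graphs, and more generally on all graphs of given degeneracy. No such rescaling exists for the bipartite graphs of any given girth.
\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy proved that every contraction has a unitary dilation, and And\^o \cite{Ando} proved the same for two commuting contractions. Parrott \cite{Parrott} showed that the theorem stops there. According to a recent preprint \cite{VN}, von Neumann's inequality for three commuting contractions fails even up to a multiplicative constant. One therefore looks for conditions that restore the dilation. A natural setting is a family of operators in which a graph prescribes the pairs that commute, that is, a representation of a graph product of $\mathbb{N}$.

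The known positive results are of two kinds. Those of the first kind allow any number of contractions, but restrict the relations. Bo\.zejko \cite{Bozejko} treated the graph with no edges, and Op\v{e}la \cite{Opela} extended And\^o's theorem to forests. Any graph is allowed if adjacent operators $\ast$-commute \cite{Atkinson}. Without that assumption, Op\v{e}la found a counterexample on every cycle.

Results of the second kind allow cycles, but impose a positivity condition on the whole family. They begin with Brehmer's theorem \cite{Brehmer}, which Li \cite{Li} extended to every graph product of $\mathbb{N}$. Viewed as conditions on the norms, they deteriorate as the graph grows. On a planar graph with $n$ vertices, for instance, Li's condition can fail for operators of norm $O(n^{-1/2})$.

This paper proves a dilation theorem that allows cycles and has no such loss. We order the vertices, and ask each operator to leave room only for its earlier neighbours. The dilation is explicit. Its construction starts from the alternating sum over cliques that appears in Li's theorem, which we use as a formal identity instead of a positivity condition. We also show that the result does not come from a local resemblance to a forest: it has no analogue for graphs of large girth.

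\section{Background}

Throughout, $\Gamma$ is a simple graph with a countable vertex set $\Lambda$, and $i\sim j$ means that $i$ and $j$ are adjacent. No vertex is adjacent to itself. The graph product $P_\Gamma$ is the monoid with generators $e_i$, $i\in\Lambda$, and relations $e_ie_j=e_je_i$ for $i\sim j$. The group with the same presentation is $G_\Gamma$. A representation $T:P_\Gamma\to\mathcal{B}(\cH)$ amounts to a family $T_i=T(e_i)$ with $T_iT_j=T_jT_i$ for $i\sim j$. For a finite clique $U$, we write $e_U=\prod_{i\in U}e_i$.

\begin{definition}
A \emph{unitary dilation} of $T$ is a unitary representation $\pi$ of $G_\Gamma$ on a Hilbert space containing $\cH$ such that $T(p)=P_\cH\pi(p)|_\cH$ for all $p\in P_\Gamma$. The \emph{dilation radius} $\rad(\Gamma)$ is the supremum of those $r$ for which every representation with $\sup_i\|T_i\|\leq r$ has a unitary dilation.
\end{definition}

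The two results closest to ours are the following.

\begin{theorem}[Op\v{e}la \cite{Opela}]
Let $\Gamma$ be finite. Every contractive representation of $P_\Gamma$ has a unitary dilation if and only if $\Gamma$ has no cycle.
\end{theorem}

\begin{theorem}[Li \cite{Li}]
A representation $T$ of $P_\Gamma$ has a minimal isometric Nica-covariant dilation if and only if, for every finite $W\subseteq\Lambda$,
\begin{equation}\label{eq.Li}
\sum_{U\subseteq W,\ U\text{ a clique}}(-1)^{|U|}T(e_U)T(e_U)^*\geq 0.
\end{equation}
\end{theorem}

On the complete graph $K_n$, Condition \eqref{eq.Li} is Brehmer's condition for the adjoints, and it gives $\rad(K_n)\geq n^{-1/2}$ (see \cite{SF,Lubin}). In general, it forces $\sum_{i\in W}T_iT_i^*\leq I$ whenever $W$ contains no edge. So it gives no uniform lower bound for the radius of large sparse graphs.

Given a total order on $\Lambda$, let\[L(i)=\{j\in\Lambda: j<i,\ j\sim i\}\]
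be the set of lower neighbours of $i$. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $T$ be a representation of $P_\Gamma$. Suppose that $\Lambda$ has a total order for which
\begin{equation}\label{eq.main}
\|T_i\|+100\sum_{j\in L(i)}\|T_j\|\leq 1\quad\text{for every } i\in\Lambda.
\end{equation}
Then $T$ has a unitary dilation.
\end{theorem}

When $\Gamma$ has no edges, this is the dilation theorem for arbitrary families of contractions. We have not tried to optimize the number $100$.

A graph is \emph{$d$-degenerate} if each of its nonempty finite subgraphs has a vertex of degree at most $d$. Forests are $1$-degenerate and planar graphs are $5$-degenerate. The degrees in such a graph may be unbounded, or infinite.

\begin{corollary}\label{cor.main}
If $\Gamma$ is $d$-degenerate, then $\rad(\Gamma)\geq r:=1/(100d+1)$. Moreover, for every contractive representation $T$ and all finitely supported families of matrices $a_p\in M_n$,
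\[\Big\|\sum_p r^{|p|}a_p\otimes T(p)\Big\|\leq\Big\|\sum_p a_p\otimes p\Big\|_{M_n(C^*(G_\Gamma))},\]
where $|p|$ is the number of letters in $p$.
\end{corollary}

In the opposite direction, we prove two upper bounds.

\begin{theorem}\label{thm.upper}
Let $\Gamma$ be a finite $d$-regular graph, $d\geq1$.
\begin{enumerate}
\item If the least adjacency eigenvalue is $-\mu$, then $\rad(\Gamma)\leq 2\sqrt{\mu/(d+\mu)}$.
\item If $\Gamma$ is a connected bipartite Ramanujan graph and $d\geq 27$, then $\rad(\Gamma)\leq 3d^{-1/24}$.
\end{enumerate}
Consequently, there are bipartite graphs of arbitrarily large girth and arbitrarily small dilation radius.
\end{theorem}

\section{Graph Products}

In this section, $\Lambda$ is finite and totally ordered. A \emph{shuffle} of a word exchanges two consecutive letters whose vertices are adjacent. Two positive words represent the same element of $G_\Gamma$ exactly when they are related by shuffles, so $P_\Gamma\subseteq G_\Gamma$. A vertex $i$ is \emph{initial} for $p\in P_\Gamma$ if $p\in e_iP_\Gamma$. The initial vertices form a clique $I(p)$, and $p\in e_UP_\Gamma$ if and only if $U\subseteq I(p)$. For these facts, see \cite{CL} and \cite[Section 3]{Li}.

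We shall need to single out some of the letters in a word. Let $\dot P\subseteq\dot G$ be the graph product monoid and group with two generators $e_i,\dot e_i$ for each $i\in\Lambda$, in which $e_i,\dot e_i$ commute with $e_j,\dot e_j$ whenever $i\sim j$. In particular, $e_i$ and $\dot e_i$ do not commute. A \emph{marking} of a word $e_{i_1}\cdots e_{i_k}$ is a word obtained by placing dots on some of its letters.

\begin{lemma}\label{lm.mark}
Fix a word representing $p\in P_\Gamma$. Every element of $\dot P$ that becomes $p$ when its dots are erased is represented by exactly one marking of this word.
\end{lemma}

\begin{proof}
Shuffles of undotted words lift to shuffles of their markings, which gives existence. For each $i$, the subsequence formed by the letters $e_i$ and $\dot e_i$ is unchanged by a shuffle. These subsequences determine the marking.
\end{proof}

A \emph{string} is a finite sequence $w=U_1\cdots U_n$ of nonempty cliques. Its \emph{letters} are the vertices of these cliques, counted with multiplicity. We put
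\[|w|=\sum_{t}|U_t|,\qquad [w]=e_{U_1}\cdots e_{U_n},\qquad \sgn(w)=\prod_t(-1)^{|U_t|+1}.\]
The next lemma is the inversion formula of Cartier and Foata \cite{CF}.

\begin{lemma}\label{lm.CF}
For every $p\in P_\Gamma$, we have $\sum_{[w]=p}\sgn(w)=1$.
\end{lemma}

\begin{proof}
The identity is represented only by the empty string. For any other $p$, group the strings according to their first clique. By induction on $|p|$, the sum equals $\sum_{\emptyset\neq U\subseteq I(p)}(-1)^{|U|+1}=1$.
\end{proof}

The \emph{head} $h(w)$ of a nonempty string is its largest letter. We now cut each string into pieces in such a way that consecutive pieces have non-adjacent heads.

\begin{definition}
Read a string $w$ from left to right while keeping a list of strings, initially empty. Append each clique to the list as a new entry. Then, before reading the next clique, keep replacing the last two entries by their concatenation for as long as their heads are adjacent. Denote the final list by $\red(w)$.

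We call $w$ a \emph{cluster} if $\red(w)$ has exactly one entry. For a nonempty string $w$, let $J(w)$ be the set of heads of those prefixes of $w$ that are clusters, the prefix $w$ itself being allowed. Put $J'(w)=J(w)\setminus\{h(w)\}$.

A sequence $(w_1,\dots,w_m)$ of clusters is \emph{admissible} if, for each $l<m$, the vertex $h(w_l)$ is adjacent to no vertex of $J(w_{l+1})$.
\end{definition}

\begin{example}
Let $\Gamma$ have vertices $1<2<3$ and edges $1\sim2$ and $1\sim 3$. The string $\{2\}\{1\}\{3\}$ reduces to $(\{2\}\{1\},\{3\})$. The sequence $(\{2\},\{1\}\{3\})$ also consists of clusters with non-adjacent heads. It is not admissible, since $1\in J(\{1\}\{3\})$. This is the ambiguity that the sets $J(w)$ remove.
\end{example}

\begin{lemma}\label{lm.factor}
Concatenation is a bijection from the admissible sequences onto the strings.
\end{lemma}

\begin{proof}
Let $u,v$ be nonempty strings, and let $z$ be the last entry of $\red(u)$. Run the procedure on $uv$. Until $z$ takes part in a concatenation, the list consists of $\red(u)$ followed by the list that $v$ would produce on its own. The entry $z$ is examined exactly when the latter list has one entry, that is, at each prefix of $v$ that is a cluster.

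Hence, if $h(z)$ is adjacent to no vertex of $J(v)$, then $\red(uv)$ is $\red(u)$ followed by $\red(v)$. Otherwise, some entry of $\red(uv)$ meets both $u$ and $v$. By induction on $m$, it follows that $\red(w_1\cdots w_m)=(w_1,\dots,w_m)$ if and only if $(w_1,\dots,w_m)$ is admissible. So $\red$ is inverse to concatenation.
\end{proof}

Call a vertex a \emph{peak} if it has no larger neighbour.

\begin{lemma}\label{lm.cluster}
Let $w$ be a cluster.
\begin{enumerate}
\item Either $w$ is a single clique, or $w=uv$ for clusters $u,v$ with $h(u)\sim h(v)$ and $J(w)=J(u)\cup\{h(w)\}$.
\item The head of $w$ occurs once in $w$, and no other letter of $w$ is a peak.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ has more than one clique, the last step of the procedure concatenates two entries $u,v$ with adjacent heads. No earlier step crossed the boundary between them, so both are clusters. For the same reason, no prefix of $w$ strictly between $u$ and $w$ is a cluster. This proves (1).

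Statement (2) is clear for a single clique. It follows in general by induction from (1), since the smaller of two adjacent heads is not a peak.
\end{proof}

For a cluster $w$, let $[w]^\bullet\in\dot P$ be obtained from the word $e_{U_1}\cdots e_{U_n}$ by placing a dot on the head.

\section{Technical Lemmas}

We begin with two standard reductions. The second is a version of the dilation theorem for $\ast$-commuting contractions \cite{SF,Atkinson}.

\begin{lemma}\label{lm.finite}
If the restriction of $T$ to each finite set of vertices has a unitary dilation, then $T$ has one.
\end{lemma}

\begin{proof}
For a finite $F\subseteq\Lambda$, extend the dilation to a representation $\pi_F$ of $G_\Gamma$ by sending the remaining generators to $I$. The functions $g\mapsto P_\cH\pi_F(g)|_\cH$ are completely positive definite and uniformly bounded. A pointwise weak limit point is completely positive definite and agrees with $T$ on $P_\Gamma$. Its Naimark dilation is the required representation.
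\end{proof}

\begin{lemma}\label{lm.star}
Let $\Lambda$ be finite, and let $S_i\in\mathcal{B}(\cK)$ be contractions such that $S_i$ commutes with $S_j$ and $S_j^*$ whenever $i\sim j$. Then $S$ has a unitary dilation.
\end{lemma}

\begin{proof}
The Sch\"affer dilation of $S_i$ is a unitary on $\cK\otimes\ell^2(\mathbb{Z})$ whose matrix entries lie in $C^*(I,S_i)$. It never decreases the index, and its $(0,0)$ entry is $S_i$. Let $V_i$ act in this way on the $i$-th coordinate of $\cK\otimes\ell^2(\mathbb{Z}^\Lambda)$. If $i\sim j$, the entries of $V_i$ commute with those of $V_j$, and so $V_iV_j=V_jV_i$. As no index can decrease, the compression of $V_{i_1}\cdots V_{i_k}$ to $\cK\otimes\delta_0$ is $S_{i_1}\cdots S_{i_k}$.
\end{proof}

For the rest of this section, assume that $\Lambda$ is finite, that Condition \eqref{eq.main} holds, and that every $T_i$ is nonzero. Set
\[\tau_i=100\sum_{j\in L(i)}\|T_j\|,\qquad
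(q_i,\theta_i)=\begin{cases}(1,1),&\text{if $i$ is a peak},\\ (10\|T_i\|,\tfrac12),&\text{otherwise}.\end{cases}\]
Then $\tau_i\leq 1-\|T_i\|$ and
\begin{equation}\label{eq.q}
\sum_{j\in L(i)}q_j=\frac{\tau_i}{10}\leq\frac1{10}.
\end{equation}

Admissibility will be tested partly by inner products and partly by random variables. Let $\mathcal{F}$ be the Hilbert space with orthonormal basis $\{\delta_K:K\subseteq\Lambda\}$. Write $q_K=\prod_{j\in K}q_j$, and for $i\in\Lambda$ and $J\subseteq\Lambda$ define
\[x_i=\sum_{K\subseteq L(i)}(-1)^{|K|}q_K^{1/2}\delta_K,\qquad y_J=\sum_{K\subseteq J}q_K^{-1/2}\delta_K.\]
Both vectors have $\delta_\emptyset$-coordinate $1$. Moreover,
\begin{equation}\label{eq.xy}
\|x_i\|\leq\exp(\tau_i/20),\qquad
\langle y_J,x_i\rangle=\begin{cases}1,&\text{if }J\cap L(i)=\emptyset,\\0,&\text{otherwise}.\end{cases}
\end{equation}

For a cluster $w$, let $s(w)$ be the product of the numbers $q_j/4$ over all letters $j$ of $w$ other than its head.

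\begin{lemma}\label{lm.sum}
For each $i$, the series
\[m_i=\sum_{w\text{ a cluster},\ h(w)=i}s(w)\,y_{J'(w)}\]
converges, and $\|m_i\|\leq\exp(\tau_i/5)$.
\end{lemma}

\begin{proof}
Let $m_i^n$ be the partial sum over clusters with at most $n$ cliques, and let $a_i^n$ be its $\delta_\emptyset$-coordinate. All coordinates are nonnegative, so it is enough to prove the bound for each $m_i^n$. We have $m_i^0=0$. Suppose that the bound holds for $n$ and all vertices. In particular, $a_j^n\leq\|m_j^n\|\leq 3/2$ for every $j$.

Fix $i$, and let $\varepsilon=\sum_{j\in L(i)}q_j/4=\tau_i/40$. Single cliques contribute at most $\exp(\varepsilon)\delta_\emptyset$ to $m_i^{n+1}$. Write any other cluster as $w=uv$, as in Lemma \ref{lm.cluster}. One of the two heads is $i$, the other is some $j\in L(i)$, and $s(w)=s(u)s(v)q_j/4$.

If $h(u)=i$, then $J'(w)=J'(u)$. If $h(u)=j$, then $J'(w)=J'(u)\cup\{j\}$, and hence
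\[y_{J'(w)}=y_{J'(u)}+q_j^{-1/2}R_j\,y_{J'(u)}.\]
Here $R_j\delta_K=\delta_{K\cup\{j\}}$ for sets $K$ of vertices smaller than $j$. Therefore, coordinate by coordinate,
\[m_i^{n+1}\leq\exp(\varepsilon)\delta_\emptyset+\sum_{j\in L(i)}\frac{q_j}{4}\big(a_j^nm_i^n+a_i^nm_j^n\big)+a_i^n\sum_{j\in L(i)}\frac{q_j^{1/2}}{4}R_jm_j^n.\]

The middle term has norm at most $\frac92\varepsilon$. The vector $R_jm_j^n$ is supported on sets with largest element $j$. So these vectors are orthogonal to each other and to $\delta_\emptyset$, and the last term has norm at most $\frac98\sqrt\varepsilon$. Since $\varepsilon\leq1/40$,
\[\|m_i^{n+1}\|^2\leq\big(\exp(\varepsilon)+\tfrac92\varepsilon\big)^2+\big(\tfrac92\varepsilon+\tfrac98\sqrt\varepsilon\big)^2\leq(1+6\varepsilon)^2+4\varepsilon\leq\exp(16\varepsilon).\]
As $8\varepsilon=\tau_i/5$, the induction is complete.
\end{proof}

A familiar way to choose a random independent set is to select vertices independently, and then discard those that have a selected lower neighbour. The probability that several vertices survive depends on how their neighbourhoods overlap. We remove this dependence with complex weights.

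\begin{lemma}\label{lm.zeta}
For $0<q<1$, there is a complex random variable $\zeta$ such that $\mathbb{P}(\zeta=0)=q$, $|\zeta|\leq\frac{1+q}{1-q}$, and $\mathbb{E}\,\zeta^n=1$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $R=\frac{1+q}{1-q}$. The Poisson kernel $P_{1/R}$ has minimum $\frac{R-1}{R+1}=q$. Give $\zeta$ an atom of mass $q$ at $0$, and the density $P_{1/R}-q$ with respect to normalized arc length on the circle of radius $R$.
\end{proof}

Take independent random variables $\zeta_l(i)$, for $l\in\mathbb{Z}$ and $i\in\Lambda$, realized as the coordinates of a product space $\Omega$. If $i$ is a peak, let $\zeta_l(i)=0$. Otherwise, give it the law in Lemma \ref{lm.zeta} with $q=q_i$. Define
\[\beta_l(i)=q_i^{-1}\mathbf{1}_{\{\zeta_l(i)=0\}},\qquad Z_l(i)=\prod_{j\in L(i)}\zeta_l(j).\]
The function $q\mapsto\log\frac{1+q}{1-q}$ is convex on $[0,1/10]$, so \eqref{eq.q} gives
\begin{equation}\label{eq.Z}
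|Z_l(i)|\leq(11/9)^{\tau_i}.
\end{equation}
For a cluster $w$ with head $i$, set
\[\phi_l(w)=\beta_l(i)\,Z_{l-1}(i)Z_l(i)Z_{l+1}(i)\prod_{j\in J'(w)}Z_{l-1}(j).\]
This function vanishes outside the event
\[E_l(i)=\{\zeta_l(i)=0,\ Z_{l-1}(i)Z_l(i)Z_{l+1}(i)\neq0\}.\]

\begin{lemma}\label{lm.test}
\begin{enumerate}
\item If $i\sim j$ and $|l-l'|\leq1$, then $E_l(i)\cap E_{l'}(j)=\emptyset$.
\item For clusters $w_1,\dots,w_m$, the number
\[\mathbb{E}\Big[\prod_{l=1}^m\phi_l(w_l)\Big]\prod_{l=1}^{m-1}\langle y_{J'(w_{l+1})},x_{h(w_l)}\rangle\]
is $1$ if $(w_1,\dots,w_m)$ is admissible, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $j\in L(i)$. Then $\zeta_{l'}(j)$ is zero on $E_{l'}(j)$ and nonzero on $E_l(i)$.

For (2), write $i_l=h(w_l)$. The expectation factors over the independent variables. Each variable other than $\zeta_1(i_1),\dots,\zeta_m(i_m)$ appears only through a nonnegative power, and contributes $1$. The variable $\zeta_l(i_l)$ contributes $\mathbb{E}[\beta_l(i_l)\zeta_l(i_l)^n]$ for some $n$. This is $1$ if $n=0$, and $0$ otherwise. So the expectation is $0$ or $1$, and it is $1$ exactly when, for all $l<m$,
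\[i_{l+1}\notin L(i_l)\qquad\text{and}\qquad i_l\notin L(j)\ \text{ for every } j\in J(w_{l+1}).\]
By \eqref{eq.xy}, the inner products add the conditions $J'(w_{l+1})\cap L(i_l)=\emptyset$. Together, these conditions say that $i_l$ is adjacent to no vertex of $J(w_{l+1})$.
\end{proof}

\section{Proof of the Main Result}

The plan is to realize $T$ as a compression of contractions $S_i$ that $\ast$-commute along the edges, and then apply Lemma \ref{lm.star}. Each $S_i$ records its letter in the left regular representation of $\dot G$. When the letter is marked, $S_i$ also applies $T([w])$ for a cluster $w$ with head $i$, and records that cluster in the right regular representation. The compression keeps only the terms in which the two records agree.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Condition \eqref{eq.main} passes to subsets of $\Lambda$, so by Lemma \ref{lm.finite} we may assume that $\Lambda$ is finite. If $T_i=0$, we take $S_i=0$ and delete the vertex $i$. The notation of the previous section then applies.

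Let $\lambda$ and $\rho$ be the left and right regular representations of $\dot G$, so that $\lambda(a)\rho(b)\delta_g=\delta_{agb^{-1}}$. Functions on $\Omega$ act on $L^2(\Omega)$ by multiplication. Let $\sigma$ be the unitary shift on $L^2(\Omega)$ with $\sigma1=1$ and $\sigma\zeta_l(i)\sigma^*=\zeta_{l+1}(i)$. Put
\[\cK=\cH\otimes\ell^2(\dot G)\otimes\mathcal{F}\otimes L^2(\Omega),\]
and identify $\cH$ with $\cH\otimes\delta_e\otimes\delta_\emptyset\otimes1$. Writing $yx^*$ for the rank one operator $\langle\,\cdot\,,x\rangle y$, define
\begin{align*}
X_i&=\frac1{\theta_i}\sum_{h(w)=i}\sgn(w)\,2^{|w|-1}\,T([w])\otimes\rho([w]^\bullet)\otimes y_{J'(w)}x_i^*\otimes\phi_1(w)\sigma,\\
S_i&=(1-\theta_i)\lambda(e_i)+\theta_i\lambda(\dot e_i)X_i.
\end{align*}
The sum runs over clusters, and $\lambda$ acts on the second tensor factor.

\medskip\noindent\emph{Step 1: each $S_i$ is a contraction.}
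Let $w$ be a cluster with head $i$. We have $|J'(w)|\leq|w|-1$. By Lemma \ref{lm.cluster}, each letter $j\neq i$ of $w$ is not a peak, so $2\cdot\frac{11}9\|T_j\|\leq q_j/4$. With \eqref{eq.Z}, this gives
\[2^{|w|-1}\,\|T([w])\|\,\|\phi_1(w)\|_\infty\leq\frac{\|T_i\|}{q_i}\Big(\frac{11}9\Big)^{3\tau_i}s(w).\]
By Lemma \ref{lm.sum}, the series for $X_i$ converges absolutely. Expanding the vectors $y_{J'(w)}$ and reordering the tensor factors, we can write $X_i=\sum_KA_K\otimes\delta_Kx_i^*$, where
\[\|A_K\|\leq\frac{\|T_i\|}{\theta_iq_i}\Big(\frac{11}9\Big)^{3\tau_i}\langle m_i,\delta_K\rangle.\]
The $\delta_K$ are orthonormal, and $3\log\frac{11}9+\frac1{20}+\frac15<1$. Hence \eqref{eq.xy} and Lemma \ref{lm.sum} yield
\[\|X_i\|\leq\frac{\|T_i\|}{\theta_iq_i}\Big(\frac{11}9\Big)^{3\tau_i}\|x_i\|\,\|m_i\|\leq\frac{\|T_i\|}{\theta_iq_i}\exp(\tau_i).\]
If $i$ is a peak, this is at most $(1-\tau_i)\exp(\tau_i)\leq1$. Otherwise, it equals $\exp(\tau_i)/5<1$. So $S_i$ is a convex combination of contractions.

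\medskip\noindent\emph{Step 2: if $i\sim j$, then $S_i$ commutes with $S_j$ and $S_j^*$.}
Let $\chi_l(i)$ be the indicator of $E_l(i)$. Then $X_i=\chi_1(i)X_i\chi_0(i)$, and likewise for $j$. Lemma \ref{lm.test}(1) gives
\[X_iX_j=X_jX_i=X_iX_j^*=X_j^*X_i=0.\]
Every $\lambda(g)$ commutes with $X_i$, $X_j$ and their adjoints. Finally, $e_i,\dot e_i$ commute with $e_j,\dot e_j$ in the group $\dot G$. The claim follows.

\medskip\noindent\emph{Step 3: $S$ compresses to $T$.}
Fix a word $e_{i_1}\cdots e_{i_k}$ representing $p$, with $k\geq1$. Expanding the product gives a sum over the markings $M$ of this word,
\[S_{i_1}\cdots S_{i_k}=\sum_Mc(M)\,\lambda(M)\,X_{j_1}\cdots X_{j_m}.\]
Here $j_1,\dots,j_m$ are the marked letters of $M$, in order. The coefficient $c(M)$ has a factor $\theta_i$ for each marked letter $i$, and a factor $1-\theta_i$ for each unmarked one.

Now expand each $X_{j_l}$ and compress to $\cH$. Observe that
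\[\phi_1(w_1)\sigma\cdots\phi_1(w_m)\sigma=\phi_1(w_1)\phi_2(w_2)\cdots\phi_m(w_m)\sigma^m,\]
and that $\langle\lambda(a)\rho(b)\delta_e,\delta_e\rangle$ is $1$ if $a=b$ and $0$ otherwise. By Lemma \ref{lm.test}(2), the only terms that remain are indexed by a marking $M$ and an admissible sequence $(w_1,\dots,w_m)$ such that
\begin{equation}\label{eq.match}
M=[w_1]^\bullet\cdots[w_m]^\bullet\ \text{ in }\dot G,\qquad h(w_l)=j_l\ \text{ for all } l.
\end{equation}
In such a term, no unmarked letter is a peak. So $c(M)=\prod_l\theta_{j_l}2^{1-|w_l|}$, which cancels the corresponding constants in the $X_{j_l}$. Erasing the dots in \eqref{eq.match} gives $[w_1\cdots w_m]=p$. The term is therefore equal to $\sgn(w_1\cdots w_m)T(p)$.

Conversely, let $(w_1,\dots,w_m)$ be admissible with $[w_1\cdots w_m]=p$. By Lemma \ref{lm.mark}, exactly one marking $M$ represents $[w_1]^\bullet\cdots[w_m]^\bullet$. Consecutive heads $h(w_l)$ and $h(w_{l+1})$ are not adjacent. So no sequence of shuffles of this word can exchange two marked letters. The marked letters of $M$ are thus $h(w_1),\dots,h(w_m)$ in this order, and \eqref{eq.match} holds.

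Hence each admissible sequence with product $p$ is counted once. By Lemmas \ref{lm.factor} and \ref{lm.CF},
\[P_\cH S_{i_1}\cdots S_{i_k}\big|_\cH=\sum_{[w]=p}\sgn(w)\,T(p)=T(p).\]
Lemma \ref{lm.star} provides a unitary dilation of $S$, which is also a unitary dilation of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
In a finite $d$-degenerate graph, repeatedly remove a vertex of degree at most $d$, and order the vertices by reversing the order of removal. Then $|L(i)|\leq d$ for all $i$, so the family $(rT_i)$ satisfies Condition \eqref{eq.main}. Lemma \ref{lm.finite} handles infinite graphs. The inequality follows by compressing the dilation.
\end{proof}

\section{The Dilation Radius}

We now prove Theorem \ref{thm.upper}. The first bound uses Parrott's construction \cite{Parrott} with anticommuting unitaries, as in \cite{Paulsen}, together with Hoffman's eigenvalue argument \cite{Hoffman}.

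\begin{proof}[Proof of Theorem \ref{thm.upper}(1)]
Let $\Gamma$ have $N$ vertices and adjacency matrix $A$. Choose pairwise anticommuting self-adjoint unitary matrices $\gamma_i\in M_m$, and put
\[T_i=\begin{bmatrix}0&0\\ r\gamma_i&0\end{bmatrix}.\]
All products $T_iT_j$ vanish, so these operators define a representation. Suppose that it has a unitary dilation $\pi$. The self-adjoint contractions $Y_i=\overline{\gamma_i}\otimes\operatorname{Re}\pi(e_i)$ anticommute along the edges.

The vector $\xi=m^{-1/2}\sum_k\delta_k\otimes\delta_k$ is fixed by every $\overline{\gamma_i}\otimes\gamma_i$. Let $\psi=(\xi\oplus\xi)/\sqrt2$ and $v_i=Y_i\psi$. Then $\|v_i\|\leq1$, $\langle v_i,\psi\rangle=r/2$, and $\operatorname{Re}\langle v_i,v_j\rangle=0$ for $i\sim j$. If $\mathbf{J}$ denotes the all-ones matrix, then $A+\mu I-\frac{d+\mu}N\mathbf{J}$ is positive semidefinite. Pairing it with the Gram matrix of the $v_i$, we obtain
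\[\mu N\geq\frac{d+\mu}N\Big\|\sum_iv_i\Big\|^2\geq(d+\mu)N\,\frac{r^2}4.\qedhere\]
\end{proof}

This bound says nothing about bipartite graphs, where $\mu=d$. For these, we average the dilation to obtain two families that almost $\ast$-commute, and test them against a quadratic example in the style of Crabb and Davie \cite{CD}. Related examples for complete bipartite graphs appear in \cite{AJP}. We use the following elementary estimate. For contractions $V_1,\dots,V_n,W_1,\dots,W_n$ and a scalar matrix $C$,
\begin{equation}\label{eq.rowcol}
\Big\|\sum_{a,b}C_{ab}V_aW_b\Big\|\leq n\|C\|.
\end{equation}

\begin{proposition}\label{prop.bip}
Let $\Gamma$ be a $d$-regular bipartite graph with $N$ vertices on each side. Suppose that its biadjacency matrix $B$ satisfies $\|B-\frac dN\mathbf{J}\|\leq\kappa$. Then, for every odd prime $n\leq N$,
\[\rad(\Gamma)^4\leq\frac2{\sqrt n}+\frac{8n\kappa}d.\]
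\end{proposition}

\begin{proof}
Let $\omega$ be a primitive $n$-th root of unity. The indices $a,b,c,t$ run over $\mathbb{Z}/n\mathbb{Z}$. On a space with orthonormal basis $\{\xi,u_a,v_b,z_c\}$, define
\[F_a\xi=u_a,\qquad G_b\xi=v_b,\qquad F_av_b=G_bu_a=\omega^{ab^2}z_{a+b},\]
with all other basis vectors sent to $0$. These operators are partial isometries, and $F_aG_b=G_bF_a$.

Choose disjoint sets $\Lambda_a$ on one side of $\Gamma$, and disjoint sets $\Lambda_b'$ on the other, all of size $k=\lfloor N/n\rfloor\geq N/2n$. Let $T_i=rF_a$ on $\Lambda_a$, let $T_j=rG_b$ on $\Lambda_b'$, and assign $0$ to the remaining vertices. Suppose that $T$ has a unitary dilation $\pi$, and set
\[V_a=\frac1k\sum_{i\in\Lambda_a}\pi(e_i),\qquad W_b=\frac1k\sum_{j\in\Lambda_b'}\pi(e_j).\]
Since commutators along edges vanish,
\[[V_a,W_b]=\frac1{k^2}\sum_{i\in\Lambda_a,\ j\in\Lambda_b'}\Big(1-\frac NdB_{ij}\Big)[\pi(e_i),\pi(e_j)].\]
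By \eqref{eq.rowcol}, its norm is at most $\eta:=4n\kappa/d$. The same argument applies to $[V_a^*,W_b]$.

Let $f_c=\sum_{a+b=c}\omega^{-ab^2}V_aW_b$. Then $P_\cH f_c\xi=r^2nz_c$, and so $\|\sum_cf_c^*f_c\|\geq r^4n^3$. On the other hand,
\[\sum_cf_c^*f_c=\sum_t\sum_{a,b}C^t_{ab}\,W_{b-t}^*V_{a+t}^*V_aW_b,\qquad C^t_{ab}=\omega^{-2abt+at^2+t(b-t)^2}.\]
Replacing each product by $(V_{a+t}^*V_a)(W_{b-t}^*W_b)$ changes the sum by at most $2\eta n^3$ in norm. We have $\|C^0\|=n$. For $t\neq0$, the rows of $C^t$ are orthogonal, so $\|C^t\|=\sqrt n$. Now \eqref{eq.rowcol} gives $r^4n^3\leq n^2+n^{5/2}+2\eta n^3$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}(2) and the last assertion]
For a connected bipartite Ramanujan graph, we may take $\kappa=2\sqrt d$. Choose a prime $n$ between $d^{1/3}$ and $2d^{1/3}$. Proposition \ref{prop.bip} gives $\rad(\Gamma)^4\leq34\,d^{-1/6}$, which implies (2). By \cite{LPS}, such graphs exist with arbitrarily large girth whenever $d-1$ is a prime congruent to $1$ modulo $4$.
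\end{proof}

\begin{corollary}
The dilation radius is bounded away from zero on a minor-closed class of finite graphs if and only if the class omits some graph. For planar graphs, it is at least $1/501$.
\end{corollary}

\begin{proof}
By Mader's theorem \cite{Mader}, the graphs that exclude a fixed minor have bounded degeneracy, so Corollary \ref{cor.main} applies. On the other hand, Theorem \ref{thm.upper}(1) gives $\rad(K_n)\leq2/\sqrt n$.
\end{proof}

\begin{remark}
Two questions remain open. First, the infimum $r_d$ of the dilation radius over all $d$-degenerate graphs satisfies
\[\frac1{100d+1}\leq r_d\leq\frac2{\sqrt{d+1}},\]
and we do not know the correct exponent. In particular, we do not know whether Theorem \ref{thm.main} holds, with another constant, when the norms in the sum are squared. Second, we have not shown that bounded degeneracy is necessary for a uniform lower bound on an arbitrary class of graphs. Our upper bounds use spectral expansion, and they do not decide the case of the hypercubes.
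\end{remark}

\end{document}
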